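\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.3cm, bottom=2.3cm, left=2.3cm, right=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Wa}{\mathcal{W}_1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title[A short proof for one-dimensional L\'evy-driven non-linear SDEs]
{A short proof of well-posedness and approximation rates for one-dimensional L\'evy-driven non-linear SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{McKean--Vlasov equation; spectrally positive L\'evy process; H\"older coefficients; Euler--Maruyama scheme}

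\begin{document}

\begin{abstract}
We consider one-dimensional McKean--Vlasov equations driven by a Brownian motion and a spectrally positive L\'evy process, with a one-sided Lipschitz drift and H\"older continuous noise coefficients. Frikha and Li proved strong well-posedness, a rate of propagation of chaos and a strong rate for the Euler--Maruyama scheme. We deduce all three results from one comparison estimate, obtained by smoothing the absolute value at a random scale proportional to the running supremum of the solutions. The argument also shows that first moments suffice for well-posedness and for the Euler--Maruyama rate, and it improves the exponent of that rate for a range of parameters.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the real-valued stochastic differential equation (SDE)
\begin{align}
X_t&=\xi+\int_0^t b(s,X_s,[X_s])\,ds+\int_0^t\sigma(s,X_s)\,dW_s+\int_0^t h(s,X_{s-})\,dZ_s, \label{sde}\\
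Z_t&=\int_0^t\int_0^\infty z\,\widetilde\Pi(ds,dz). \notag
\end{align}
The data live on a space $(\Omega,\F,(\F_t),\PP)$ with the usual conditions. They are an $(\F_t)$-Brownian motion $W$, an independent compensated $(\F_t)$-Poisson measure $\widetilde\Pi$ with intensity $ds\,\nu(dz)$, and an $\F_0$-measurable variable $\xi$. We always assume
\[
m_\nu:=\int_0^\infty (z\wedge z^2)\,\nu(dz)<\infty,\qquad \E|\xi|<\infty .
\]
The law of $X_s$ is written $[X_s]$. The space $\mathcal P_1(\R)$ of laws with a finite first moment carries the Wasserstein distance $\Wa$.

For a drift that does not depend on the law, Fu and Li \cite{FuLi} and Li and Mytnik \cite{LiMytnik} extended the uniqueness argument of Yamada and Watanabe \cite{YW} to such equations. Euler--Maruyama rates under H\"older conditions were obtained by Gy\"ongy and R\'asonyi \cite{GR} for diffusions, by Li and Taguchi \cite{LT} with positive jumps, and by Bao and Huang \cite{BH} for McKean--Vlasov diffusions. Equation \eqref{sde} was treated by Frikha and Li \cite{FL}. Their main results are strong well-posedness, propagation of chaos and a strong rate for the discretized particle system (Theorems 2.4, 2.6 and 2.10 of the arXiv version, whose numbering we use). Later work on McKean--Vlasov equations with jumps includes \cite{Cav} for Lipschitz coefficients, \cite{BLW} under monotonicity conditions, and \cite{WRM} for a H\"older diffusion coefficient and Lipschitz jump coefficients.

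Our aim is a short proof of the three theorems of Frikha and Li. In \cite{FL}, existence comes from tightness and the Yamada--Watanabe theorem. The Euler--Maruyama rate rests on higher moment bounds, proved by conditioning on the large jumps, on two lemmas about the jump terms, and on an optimization in several parameters. We replace these steps by one comparison estimate, Lemma \ref{lem:comp}.

The idea is as follows. Smoothing $|y|$ at scale $\eps$ produces error terms that contain the square of a one-step increment $D_t$ of the scheme, and $D_t^2$ need not be integrable. However, if $A_t$ is one plus the running supremum of the scheme, then $\E[D_t^2/A_t]=O(1/n)$ for $n$ steps, under first moments alone. We therefore smooth at the random scale $\eps_t=\lambda A_t$. Letting the scale move adds no error in It\^o's formula, because $\eps_t$ increases while the smoothed function decreases with the scale. The choice $\lambda=n^{-1/2}$ gives all the polynomial rates, and an average over $\lambda$ gives the logarithmic one.

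We do not know of an earlier use of this random scale. The other ingredients have precedents. Smoothing the absolute value goes back to \cite{YW}, and our average over scales is a form of the function used there. The scale $n^{-1/2}$ is that of \cite{GR}. The way in which positive jumps combine with the monotonicity of $h$ comes from \cite{FuLi,LiMytnik}, and from \cite{FL} for one-sided Lipschitz $h$. Constructing the solution as the limit of a Cauchy sequence of Euler schemes is the method of Yamada \cite{Yamada}; see Zhao \cite{Zhao} for equations with jumps. No result of these papers is used in our proofs.

Section \ref{sec:main} contains the comparison estimate and the three theorems. The appendix, Section \ref{sec:app}, proves It\^o's inequality at a moving scale and the two moment bounds that we need.

\section{Assumptions and main results}\label{sec:main}

\subsection{Strong solutions of the mean-field equation}

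Fix a horizon $T>0$. A solution of \eqref{sde} is a c\`adl\`ag adapted process that satisfies the equation and has $\sup_{t\le T}\E|X_t|<\infty$. The last condition is no restriction (Remark \ref{rem:auto}). A solution is strong if it is adapted to the augmented filtration of $(\xi,W,Z)$. As in \cite{LiMytnik,FL}, let
\[
F(x):=\int_{(x,\infty)}z\,\nu(dz),\qquad
\alpha_\nu:=\inf\Big\{\alpha>1:\lim_{x\downarrow0}x^{\alpha-1}F(x)=0\Big\}.
\]
Since $xF(x)\le m_\nu$ for $x\le 1$, we have $\alpha_\nu\in[1,2]$. The following is Assumption 2.1 of \cite{FL} on $[0,T]$. It is in force throughout.

\begin{Ass}\label{ass}
There are $L\ge1$, $\gamma\in[1/2,1]$ and $\eta\in(1-1/\alpha_\nu,1]$ such that, for all $t\le T$, $x\neq x'$ and $\mu,\mu'\in\mathcal P_1(\R)$:
\begin{itemize}
\item[(i)] $b,\sigma,h$ are continuous and $|b(t,x,\mu)|+|\sigma(t,x)|+|h(t,x)|\le L(1+|x|+\Wa(\mu,\delta_0))$;
\item[(ii)] $\sign(x-x')\,(b(t,x,\mu)-b(t,x',\mu'))\le L(|x-x'|+\Wa(\mu,\mu'))$;
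\item[(iii)] $|\sigma(t,x)-\sigma(t,x')|\le L|x-x'|^\gamma$ and $|h(t,x)-h(t,x')|\le L|x-x'|^\eta$;
\item[(iv)] $\sign(x-x')\,(h(t,x)-h(t,x'))\ge -L|x-x'|$.
\end{itemize}
\end{Ass}

Letting $x'\to x$ from both sides in (ii) gives
\begin{equation}\label{lipmu}
|b(t,x,\mu)-b(t,x,\mu')|\le L\,\Wa(\mu,\mu').
\end{equation}
For polynomial rates only, we also require that for some $\rho\in(0,1]$
\begin{equation}\label{holder}
|b(t,x,\mu)-b(t,x',\mu)|\le L\big(|x-x'|^\rho+|x-x'|\big).
\end{equation}
When \eqref{holder} is not assumed, we set $\rho=0$.

Call $\alpha\in[1,2]$ \emph{admissible} if $\alpha(1-\eta)\le1$ and, for some constant $C$,
\begin{equation}\label{psi}
\Psi(u):=\int_0^\infty (uz)\wedge(uz)^2\,\nu(dz)\le C(u+u^\alpha),\qquad u\ge0 .
\end{equation}
Since $\Psi(u)\le m_\nu(u\vee u^2)$, the bound \eqref{psi} holds whenever $u\le1$ or $\alpha=2$. If $\alpha_\nu<\alpha<2$, then $F(x)\le Cx^{1-\alpha}$ on $(0,1]$, so that $\Psi(u)=u^2\int_0^{1/u}F(x)\,dx\le Cu^\alpha$ for $u\ge1$. As $\alpha_\nu(1-\eta)<1$, admissible exponents exist: take $\alpha=2$ if $\alpha_\nu=2$, and any $\alpha$ slightly above $\alpha_\nu$ otherwise. We fix one and put
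\begin{equation}\label{rate}
\theta:=\min\{\rho,\ 2\gamma-1,\ 1-\alpha(1-\eta)\}\in[0,1],\qquad
q_n:=\begin{cases} n^{-\theta/2}&\text{if }\theta>0,\\ 1/\log n&\text{if }\theta=0.\end{cases}
\end{equation}
Constants $C$ may depend on $T$, $L$, $\nu$, $\E|\xi|$ and the exponents. They never depend on the number of particles or of time steps.

We treat all the equations together. Let $(\xi^i,W^i,Z^i)_{i\le N}$ be independent copies of $(\xi,W,Z)$ relative to one filtration, and let $n\in\{1,2,\dots,\infty\}$. For finite $n$, put $\kappa_n(0)=0$ and $\kappa_n(s)=kT/n$ on $(kT/n,(k+1)T/n]$. A \emph{system with $n$ steps} is a c\`adl\`ag adapted solution of
\begin{equation}\label{system}
X^i_t=\xi^i+\int_0^t b(s,\hat X^i_s,\hat\mu_s)\,ds+\int_0^t\sigma(s,\hat X^i_s)\,dW^i_s+\int_0^t h(s,\hat X^i_s)\,dZ^i_s,\qquad 1\le i\le N,
\end{equation}
where $\hat X^i_s=X^i_{\kappa_n(s)}$ if $n<\infty$, $\hat X^i_s=X^i_{s-}$ if $n=\infty$, and
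\[
\hat\mu_s=\frac1N\sum_{j=1}^N\delta_{\hat X^j_s}\quad(\text{particle type})
\qquad\text{or}\qquad
\hat\mu_s=\frac1N\sum_{j=1}^N[\hat X^j_s]\quad(\text{mean-field type}).
\]
In the mean-field type we require $\max_i\sup_{t\le T}\E|X^i_t|<\infty$.

For finite $n$, the system is the Euler--Maruyama scheme. By induction over the grid and the maximal inequality \eqref{max}, it is well defined and has an integrable supremum. For $n=\infty$, we have $X^i_s=X^i_{s-}$ almost surely for each $s$. The particle type is then the usual interacting particle system, and the mean-field type with $N=1$ is \eqref{sde}.

\begin{Lem}\label{lem:comp}
Let $m\ge2$ be an integer. Let $X$ and $X'$ be systems with the same inputs, each with at least $m$ (possibly infinitely many) steps. Suppose that for some $e\ge0$
\begin{equation}\label{defect}
\E\,\Wa(\hat\mu_s,\hat\mu'_s)\le \max_{j}\E|\hat X^j_s-\hat X'^{j}_s|+e,\qquad s\le T.
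\end{equation}
Then
\[
\max_{i}\sup_{t\le T}\E|X^i_t-X'^{i}_t|\le C(q_m+e).
\]
\end{Lem}

If $X$ and $X'$ have the same type, coupling the coordinates with equal index shows that \eqref{defect} holds with $e=0$.

\begin{proof}
\emph{Step 1: The scale.} Fix $i$ and omit it from the notation. Put
\[
Y=X-X',\qquad V=\hat X-\hat X',\qquad D=|Y-V|,\qquad w=\Wa(\hat\mu,\hat\mu'),
\]
and write $dY=B\,ds+S\,dW+H\,dZ$, where $B,S,H$ are the differences of the coefficients. Let $a=A+A'\ge1$ be the sum of the running suprema \eqref{defA} of the two systems. Lemma \ref{lem:mom} gives $|B|\le Ca$ and
\begin{equation}\label{aD}
\E a_T\le C,\qquad \E[D_s^2/a_s]\le Cm^{-1},\qquad \E D_s\le Cm^{-1/2}.
\end{equation}
For a parameter $\lambda\in(0,1]$, on which no constant will depend, define the processes
\[
\eps=\lambda a,\qquad u=|V|/\eps,\qquad r=D/\eps .
\]
We use the smoothed absolute value $\phi_\eps$ of Section \ref{sec:ito} and its It\^o correction $Q_\eps$, defined in \eqref{defQ}.

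\smallskip
\emph{Step 2: A pointwise bound.} We claim that
\begin{equation}\label{claim}
\phi'_\eps(Y)B+Q_\eps(Y,S,H)\le C(|V|+w)+C\lambda^\theta a\,\big(u^\eta\one_{\{u\le4\}}+r+r^2\big).
\end{equation}
By Assumption \ref{ass} (ii), we always have $\phi_\eps'(V)B\le L(|V|+w)$.

Suppose first that $u>2(1+r)$ and, by symmetry, that $V>0$. Then $Y\ge V-D>\eps+V/2$. As $\phi_\eps$ is affine on $[\eps,\infty)$, we get $\phi'_\eps(Y)=\phi'_\eps(V)$ and $\phi''_\eps(Y)=0$. The integrand in \eqref{defQ} vanishes unless $Y+Hz<\eps$. Since $H\ge-LV$ by (iv), this forces $-LV\le H<0$ and $z>1/(2L)$. Hence $Q_\eps(Y,S,H)\le 2LV\,F(1/(2L))$, and \eqref{claim} holds.

Suppose now that $u\le2(1+r)$. Note that $\eps^p\le\lambda^\theta a$ for every $p\in[\theta,1]$. We have
\[
|B|\le L(|V|+w)+C\lambda^\theta a\,(1+u).
\]
Indeed, this follows from $|B|\le Ca$ if $\rho=0$, and from \eqref{lipmu}, \eqref{holder} and $|V|^\rho=\eps^\rho u^\rho$ if $\rho>0$. Since $|\phi'_\eps(Y)-\phi'_\eps(V)|\le2(r\wedge1)$ by \eqref{phi}, we obtain
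\[
\phi'_\eps(Y)B\le 3L(|V|+w)+C\lambda^\theta a\,(r+r^2).
\]
Next, \eqref{boundQ} and (iii) give
\[
Q_\eps(Y,S,H)\le C\big(\eps^{2\gamma-1}u^{2\gamma}+\eps^\eta u^\eta+\eps^{1-\alpha(1-\eta)}u^{\alpha\eta}\big)\le C\lambda^\theta a\,(u^\eta+u^2),
\]
because the three exponents of $\eps$ lie in $[\theta,1]$ and those of $u$ lie in $[\eta,2]$. Finally, $u>4$ implies $r>1$ and $u\le4r$. Thus $u^\eta+u^2\le C(u^\eta\one_{\{u\le4\}}+r^2)$, and \eqref{claim} follows.

\smallskip
\emph{Step 3: The choice of $\lambda$.} By \eqref{claim}, Lemma \ref{lem:ito}, the bound $|Y|\le\eps+\phi_\eps(Y)$ and \eqref{aD},
\begin{equation}\label{pregronwall}
\E|Y_t|\le C\int_0^t\E\big[|V_s|+w_s\big]\,ds+C\,\mathcal E(\lambda),
\end{equation}
where
\[
\mathcal E(\lambda):=\lambda+\lambda^\theta\Big(\frac1{\lambda\sqrt m}+\frac1{\lambda^2m}+\E\int_0^T a_s u_s^\eta\one_{\{u_s\le4\}}\,ds\Big).
\]
If $\theta>0$, take $\lambda=m^{-1/2}$, so that $\mathcal E(\lambda)\le Cq_m$.

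If $\theta=0$, average \eqref{pregronwall} over $\lambda_k=2^km^{-1/2}$, for the integers $0\le k\le\frac12\log_2m$. For fixed $(s,\omega)$, the value of $u_s$ is halved when $k$ increases by one. The sum over $k$ of $u_s^\eta\one_{\{u_s\le4\}}$ is therefore at most $4^\eta/(1-2^{-\eta})$. The other three terms also form bounded geometric sums. Hence $\sum_k\mathcal E(\lambda_k)\le C$, and the average is at most $C/\log m=Cq_m$.

The function $f(t)=\max_i\E|Y^i_t|$ is bounded, and $\E[|V_s|+w_s]\le2f(s)+Cm^{-1/2}+e$ by \eqref{defect} and \eqref{aD}. In both cases we get $f(t)\le C\int_0^tf(s)\,ds+C(q_m+e)$, and Gronwall's lemma concludes.
\end{proof}

\begin{Thm}\label{thm:wp}
Under Assumption \ref{ass}, equation \eqref{sde} has a strong solution and pathwise uniqueness holds. The same is true of the interacting particle system, for every $N$.
\end{Thm}

\begin{proof}
Fix $N$ and a type, and take $\rho=0$. Uniqueness follows by letting $m\to\infty$ in Lemma \ref{lem:comp}.

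For existence, let $X^n$ be the system with $n$ steps. By Lemmas \ref{lem:comp} and \ref{lem:mom}, the predictable processes $\hat X^n$ form a Cauchy sequence in $L^1(ds\otimes\PP;\R^N)$. Let $U$ be a predictable limit. Pass to a subsequence that converges almost everywhere and is dominated by an integrable function. Let $K^n$ be any of the integrands in \eqref{system}, and let $K$ be the same integrand with $\hat X^n$ replaced by $U$, also in the measure argument. By Assumption \ref{ass} (i) and dominated convergence, $K^n\to K$ almost everywhere and in $L^1(ds\otimes\PP)$.

Write $\|\cdot\|_p$ for the norm of $L^p([0,T])$. Lemma \ref{lem:mom} and Fatou's lemma give $\E\|K^n-K\|_\infty\le C$. By the Cauchy--Schwarz inequality,
\[
\E\|K^n-K\|_2\le\big(\E\|K^n-K\|_\infty\big)^{1/2}\big(\E\|K^n-K\|_1\big)^{1/2}\longrightarrow0 .
\]
Define $X$ as the right-hand side of \eqref{system} with the integrands $K$. Then \eqref{max} shows that $\E\sup_{t\le T}|X^n_t-X_t|\to0$. Since $\E|X^n_s-\hat X^n_s|\to0$, we have $U_s=X_s=X_{s-}$ almost everywhere. So $X$ solves \eqref{system} with $n=\infty$. Like each $X^n$, it is adapted to the augmented filtration of the inputs.
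\end{proof}

\begin{Rem}
When Assumption \ref{ass} holds for every $T$, uniqueness allows the solutions to be pasted on $[0,\infty)$. This gives \cite[Theorem 2.4]{FL}, without its moment condition of order $\beta>1$, and the first assertion of \cite[Theorem 2.6]{FL}. The lower bound on $\eta$ is used only to ensure that $\eta>0$ and that an admissible exponent exists. The proof therefore also covers the endpoint $\eta=1-1/\alpha$ when $\nu(dz)\le Cz^{-1-\alpha}dz$ with $\alpha\in(1,2]$, as in \cite[Remark 2.5]{FL}.
\end{Rem}

\subsection{Approximation by interacting particles}

Let $(X^{i,N})_{i\le N}$ be the interacting particle system and $\mu^N_t$ its empirical measure. Let $\bar X^i$ solve \eqref{sde} with input $(\xi^i,W^i,Z^i)$. By their construction, the variables $\bar X^i_t$ are independent and have a common law $\mu_t$. The next result is the second assertion of \cite[Theorem 2.6]{FL}.

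\begin{Thm}\label{thm:chaos}
Suppose that Assumption \ref{ass} holds and that $\E|\xi|^\beta+\int_{z\ge1}z^\beta\nu(dz)<\infty$ for some $\beta>1$, $\beta\ne2$. Then, with $C$ depending also on $\beta$ and $\E|\xi|^\beta$,
\[
\max_{i\le N}\sup_{t\le T}\E|X^{i,N}_t-\bar X^i_t|+\sup_{t\le T}\E\,\Wa(\mu^N_t,\mu_t)\le C\big(N^{-1/2}+N^{-(\beta-1)/\beta}\big).
\]
\end{Thm}

\begin{proof}
\emph{Step 1: Reduction to independent variables.} Let $\bar\mu^N_t$ be the empirical measure of the $\bar X^i_t$, and put $e=\sup_{t\le T}\E\,\Wa(\bar\mu^N_t,\mu_t)$. The family $(\bar X^i)$ is a system of mean-field type, and
\[
\E\,\Wa(\mu^N_t,\mu_t)\le\max_j\E|X^{j,N}_t-\bar X^j_t|+e .
\]
By Lemma \ref{lem:comp} with $m\to\infty$, the quantity to be estimated is at most $Ce$.

\smallskip
\emph{Step 2: The moment of order $\beta$.} Put $\langle x\rangle=(1+x^2)^{1/2}$ and $f(x)=\langle x\rangle^\beta$. Then $|f'(x)|\le C\langle x\rangle^{\beta-1}$ and $|f''(x)|\le C\langle x\rangle^{\beta-2}$. By Lemma \ref{lem:mom}, the coefficients $b(t,x,\mu_t)$, $\sigma(t,x)$ and $h=h(t,x)$ are bounded by $c\langle x\rangle$ for a constant $c$. The remainder $f(x+hz)-f(x)-hzf'(x)$ is at most $Cf(x)z^2$ for $z\le1/(2c)$, by Taylor's formula. It is at most $Cf(x)z^\beta$ for larger $z$, by bounding each term. Thus the generator of \eqref{sde} applied to $f$ is at most $Cf$. By It\^o's formula, $e^{-Ct}f(\bar X^1_t)$ is a non-negative local supermartingale, so $\sup_{t\le T}\E|\bar X^1_t|^\beta\le C$.

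\smallskip
\emph{Step 3: The empirical measure.} This computation is classical; see \cite{BL,FG}. Let $G$ and $G_N$ be the distribution functions of $\mu_t$ and $\bar\mu^N_t$, and put $p=G\wedge(1-G)$. Step 2 gives $p(x)\le C\langle x\rangle^{-\beta}$. Since $NG_N(x)$ is binomial,
\[
\E\,\Wa(\bar\mu^N_t,\mu_t)=\int_\R\E|G_N(x)-G(x)|\,dx\le\int_\R\min\big\{\sqrt{p(x)/N},\,2p(x)\big\}\,dx .
\]
Use the first bound for $|x|\le N^{1/\beta}$ and the second elsewhere. As $\beta\ne2$, this gives $e\le C(N^{-1/2}+N^{1/\beta-1})$.
\end{proof}

\subsection{The Euler--Maruyama scheme for the particle system}

Let $(X^{n,i,N})_{i\le N}$ be the system of particle type with $n$ steps. For time-homogeneous coefficients, it is the scheme studied in \cite{FL}.

\begin{Thm}\label{thm:euler}
Under Assumption \ref{ass}, for every admissible $\alpha$ there is a constant $C$ such that, for all $n\ge2$ and $N\ge1$,
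\[
\max_{i\le N}\sup_{t\le T}\E|X^{i,N}_t-X^{n,i,N}_t|\le C
\begin{cases} n^{-\theta/2}&\text{if }\theta>0,\\ 1/\log n&\text{if }\theta=0,\end{cases}
\]
where $\theta=\min\{\rho,\,2\gamma-1,\,1-\alpha(1-\eta)\}$. Here $\rho$ is the exponent in \eqref{holder}, or $\rho=0$ if that condition is not assumed.
\end{Thm}

\begin{proof}
Apply Lemma \ref{lem:comp} with $m=n$ and $e=0$.
\end{proof}

It remains to check that this contains \cite[Theorem 2.10]{FL}. The hypotheses of that theorem imply Assumption \ref{ass} and \eqref{holder}. For $\gamma=1/2$ its rate is $1/\log n$, as above. For $\gamma>1/2$ its rate is $n^{-(\rho\wedge\eta)/2}+n^{-p^*}$, where, with $\zeta:=1-\alpha_\nu(1-\eta)>0$,
\[
p^*=\begin{cases}
(\gamma\wedge\eta)\Big(1-\dfrac1{2\gamma}\Big)&\text{if }\zeta\ge2\gamma-1,\\[8pt]
\eta\Big(1-\dfrac1{1+\zeta-\delta}\Big)&\text{if }\zeta<2\gamma-1.
\end{cases}
\]
There $\delta\in(0,\zeta)$ is arbitrary, and $\delta=0$ is allowed for stable-like L\'evy measures. The value $\delta=0$ gives the strongest bound, and we obtain it for every $\nu$.

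\begin{Cor}
Suppose that Assumption \ref{ass} and \eqref{holder} hold and that $\gamma>1/2$. Then the error in Theorem \ref{thm:euler} is at most $C(n^{-\rho/2}+n^{-p^*})$, with $\delta=0$ in $p^*$.
\end{Cor}

\begin{proof}
We have
\begin{equation}\label{gap}
1+\zeta-2\eta=(2-\alpha_\nu)(1-\eta)\ge0 .
\end{equation}
In particular, $\zeta<2\gamma-1$ implies $\eta<\gamma$. So in both cases $p^*=(\gamma\wedge\eta)\,x/(1+x)$ with $x=\zeta\wedge(2\gamma-1)$. As $x/(1+x)$ increases with $x$,
\[
2p^*\le2\gamma-1\qquad\text{and}\qquad 2p^*\le\frac{2\eta}{1+\zeta}\,\zeta .
\]
If equality holds in \eqref{gap}, then $\alpha=2$ is admissible and $1-\alpha(1-\eta)=\zeta\ge2p^*$. Otherwise $2p^*<\zeta$, and an admissible $\alpha$ close to $\alpha_\nu$ satisfies $1-\alpha(1-\eta)\ge2p^*$. In either case $\theta\ge\rho\wedge2p^*$.
\end{proof}

\begin{Rem}
Let $\beta_\nu=\sup\{\beta\le2:\int_1^\infty z^\beta\nu(dz)<\infty\}$. The conditions $2\gamma<\beta_\nu$ and $\eta\alpha_\nu<\beta_\nu$ of \cite[Assumption 2.7]{FL} have not been used in this subsection, nor has any moment of order greater than one. The exponent can also be strictly larger than in \cite{FL}. For $\nu(dz)=z^{-5/2}dz$, $\rho=1$, $\gamma=2/3$ and $\eta=1/2$, the value $\alpha=3/2$ is admissible and $\theta/2=1/8$, whereas $p^*=1/10$. We do not claim that $\theta/2$ is optimal.
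\end{Rem}

\section{Appendix}\label{sec:app}

\subsection{Smoothing the absolute value at a moving scale}\label{sec:ito}

Let $\phi(y)=y^2-|y|^3/3$ for $|y|\le1$ and $\phi(y)=|y|-1/3$ otherwise. This is a $C^2$ variant of Huber's loss function, with $\phi''(y)=2(1-|y|)^+$. For $\eps>0$, put $\phi_\eps(y)=\eps\phi(y/\eps)$. The function $\phi_\eps$ is even, convex and non-negative, and
\begin{equation}\label{phi}
|y|\le\eps+\phi_\eps(y),\qquad |\phi'_\eps(y)|\le1,\qquad 0\le\phi''_\eps(y)\le\frac2\eps\one_{\{|y|<\eps\}},\qquad
\phi_\eps(y)\ge\frac{y^2}{2\eps}\ \text{ if }|y|\le\eps .
\end{equation}
It is non-increasing in $\eps$: with $x=y/\eps$, convexity gives $\partial_\eps\phi_\eps(y)=\phi(x)-x\phi'(x)\le\phi(0)=0$. Define
\begin{equation}\label{defQ}
Q_\eps(y,S,H):=\frac12\phi''_\eps(y)S^2+\int_0^\infty\big\{\phi_\eps(y+Hz)-\phi_\eps(y)-Hz\,\phi'_\eps(y)\big\}\,\nu(dz).
\end{equation}
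By \eqref{phi}, the integrand lies between $0$ and $\min\{H^2z^2/\eps,\,2|H|z\}$. Hence, by \eqref{psi},
\begin{equation}\label{boundQ}
Q_\eps(y,S,H)\le \frac{S^2}\eps+2\eps\,\Psi\Big(\frac{|H|}\eps\Big)\le\frac{S^2}\eps+C\big(|H|+\eps^{1-\alpha}|H|^\alpha\big).
\end{equation}

\begin{Lem}\label{lem:ito}
Let $Y_0=0$ and $dY=B\,ds+S\,dW+H\,dZ$, with $B,S,H$ predictable and locally bounded. Let $(\eps_s)$ be a positive, adapted, c\`adl\`ag and non-decreasing process. If $\Gamma$ is a non-negative measurable process with $\phi'_{\eps_s}(Y_s)B_s+Q_{\eps_s}(Y_s,S_s,H_s)\le\Gamma_s$, then
\[
\E\,\phi_{\eps_t}(Y_t)\le\E\int_0^t\Gamma_s\,ds .
\]
\end{Lem}

\begin{proof}
Apply It\^o's formula to the $C^2$ function $(y,\eps)\mapsto\phi_\eps(y)$. The process $\eps$ has finite variation. Its continuous part contributes $\int\partial_\eps\phi_\eps(Y)\,d\eps^c\le0$, and at a jump time $\phi_{\eps_s}(Y_s)\le\phi_{\eps_{s-}}(Y_s)$. Therefore
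\begin{align*}
\phi_{\eps_t}(Y_t)\le{}&\int_0^t\phi'_{\eps_{s-}}(Y_{s-})\,dY_s+\frac12\int_0^t\phi''_{\eps_s}(Y_s)S_s^2\,ds\\
&+\sum_{0<s\le t}\big\{\phi_{\eps_{s-}}(Y_s)-\phi_{\eps_{s-}}(Y_{s-})-\phi'_{\eps_{s-}}(Y_{s-})\Delta Y_s\big\}.
\end{align*}
Stop along a sequence that bounds $B$ and reduces the local martingale part of the first integral, and take expectations. The terms of the sum are non-negative and $\Delta Y_s=H_s\Delta Z_s$, so the compensation formula replaces the sum by the time integral of the last term of \eqref{defQ}. The expectation of the stopped right-hand side is thus at most $\E\int_0^t\Gamma_s\,ds$. Fatou's lemma removes the stopping.
\end{proof}

\subsection{Moment estimates}

We use the following standard inequality \cite{LLP}: a locally square-integrable martingale $M$ with $M_0=0$ satisfies $\E\sup_{t\le T}|M_t|\le C\,\E[\langle M\rangle_T^{1/2}]$, with a universal constant. It implies that, for predictable $K$ and for $J_t$ equal to $t$, $W_t$ or $Z_t$,
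\begin{equation}\label{max}
\E\sup_{t\le T}\Big|\int_0^tK_s\,dJ_s\Big|\le C\,\E\Big[\Big(\int_0^TK_s^2\,ds\Big)^{1/2}\Big].
\end{equation}
Indeed, it applies to the integrals against $W$ and against the compensated jumps of size at most one. The time integral and the compensated larger jumps contribute at most $(1+2m_\nu)\,\E\int_0^T|K_s|\,ds$.

For a system \eqref{system}, put
\begin{equation}\label{defA}
A^i_t:=1+\sup_{s\le t}|X^i_s|+\frac1N\sum_{j=1}^N\sup_{s\le t}|X^j_s| .
\end{equation}

\begin{Lem}\label{lem:mom}
Consider a system of either type with $n\le\infty$ steps. The three integrands in the $i$-th equation of \eqref{system} are bounded by $CA^i_{s-}$ for $s>0$. Moreover, for all $t\le T$,
\[
\E A^i_T\le C,\qquad \E\bigg[\frac{|X^i_t-\hat X^i_t|^2}{A^i_t}\bigg]\le\frac Cn,\qquad \E|X^i_t-\hat X^i_t|\le\frac C{\sqrt n}.
\]
\end{Lem}

\begin{proof}
\emph{Step 1: The supremum.} Let $g(t)=1+\max_i\E\sup_{v\le t}|X^i_v|$. Let $g_R$ be the same quantity for the system stopped at $\tau_R=\inf\{t:\max_j|X^j_t|>R\}$. Put $c(t)=0$ for the particle type, and $c(t)=\max_j\sup_{v\le t}\E|X^j_v|<\infty$ for the mean-field type. The integrands are bounded on $(0,\tau_R\wedge T]$, so $g_R$ is finite by \eqref{max}. By \eqref{max} again and linear growth,
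\[
g_R(t)\le g_R(s)+C\sqrt{t-s}\,\big(g_R(t)+c(t)\big),\qquad s\le t\le T.
\]
If $C\sqrt{t-s}\le1/4$, rearranging and letting $R\to\infty$ gives $3g(t)\le4g(s)+c(t)$. So $g(t)$ is finite when $g(s)$ is, and then $c(t)\le g(t)$ gives $g(t)\le2g(s)$. Iterating from $g(0)=1+\E|\xi|$, we get $g(T)\le C$. This proves $\E A^i_T\le C$. It also gives $\Wa(\hat\mu_s,\delta_0)\le CA^i_{s-}$ for both types, and hence the bound on the integrands.

\smallskip
\emph{Step 2: The increments.} For $n=\infty$ we have $X^i_t=\hat X^i_t$ almost surely. For finite $n$, put $t_0=\kappa_n(t)$ and apply Lemma \ref{lem:ito} to $Y_s=X^i_{s\vee t_0}-X^i_{t_0}$ with $\eps_s=2A^i_s$. By Step 1 and \eqref{boundQ}, we may take $\Gamma_s=CA^i_s\one_{\{s>t_0\}}$. Since $|Y_t|\le\eps_t$, the last bound in \eqref{phi} yields
\[
\E\bigg[\frac{Y_t^2}{4A^i_t}\bigg]\le\E\,\phi_{\eps_t}(Y_t)\le C(t-t_0)\,\E A^i_T\le\frac Cn .
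\]
The third estimate follows from the first two by the Cauchy--Schwarz inequality.
\end{proof}

\begin{Rem}\label{rem:auto}
The condition $\sup_{t\le T}\E|X_t|<\infty$ holds for every c\`adl\`ag adapted process for which \eqref{sde} makes sense and is satisfied. To see this, fix one path $(x_s)$ of $X$ along which $k(s)=|b(s,x_s,[X_s])|$ is integrable. Put $R=\sup_{s\le T}|x_s|$ and $f(x)=\phi(x-R-1)+\phi(x+R+1)$, so that $f(x)\ge|x|+1/3$. The derivative $f'$ vanishes on $[-R,R]$ and has the sign of $x-x_s$ elsewhere. Assumption \ref{ass} (ii) then gives
\[
f'(x)\,b(s,x,[X_s])\le2L(|x|+R)+2k(s).
\]
The diffusion and jump terms of the generator are bounded for $|x|\le2R+4$, by \eqref{boundQ}. For larger $|x|$, the function $f$ is affine between $x/2$ and $3x/2$, and $|h(s,x)|\le2L|x|$. Only the jumps with $z>1/(4L)$ then contribute, by at most $C|x|$. The generator applied to $f$ is thus at most $C_R(1+k(s))f$. As in Step 2 of the proof of Theorem \ref{thm:chaos}, it follows that $\E f(X_t)\le\E f(\xi)\exp\big(C_R\int_0^T(1+k(s))\,ds\big)$.
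\end{Rem}

\end{document}
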